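\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}

\begin{document}
\title{A one-step proof of weak isomorphism\\ for Bernoulli shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L.~Bowen proved that over a countable group with a nonabelian free subgroup,
any two nontrivial Bernoulli shifts factor onto each other. This note gives a
short proof by writing down the factor map. It uses no entropy theory.
\end{abstract}

\section{Introduction}

When can one family of independent, identically distributed random variables,
indexed by a group, be turned into another by a translation-invariant rule?
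Over $\Z$, entropy is an obstruction. Over a free group of rank two there is no
obstruction, and our purpose is to show that this has an elementary reason. We
start with the terminology.

Fix a countable group $G$. A \emph{system} $(G,X,\mu)$ is a measure-preserving
action of $G$ on a probability space. A \emph{factor map} from $(G,X,\mu)$ to
$(G,Y,\nu)$ is a measurable map $\phi$ into $Y$, defined on an invariant conull
subset of $X$, that commutes with the actions and satisfies $\phi_*\mu=\nu$.
If each of two systems admits a factor map to the other, they are called
\emph{weakly isomorphic}.

A standard Borel probability space $(K,\kappa)$ gives rise to the
\emph{Bernoulli shift} $(G,K^G,\kappa^G)$. Here $\kappa^G$ is product measure
and the action is $(fx)(g)=x(f^{-1}g)$. We call the space and the shift
\emph{nontrivial} when $\kappa$ is not a point mass.

We will prove the main theorem of \cite{Bo11}:

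\begin{thm}[Bowen]\label{thm:main}
Let $G$ be a countable group with a nonabelian free subgroup. Then any two
nontrivial Bernoulli shifts over $G$ are weakly isomorphic.
\end{thm}

The construction is as follows. Let $a,b\in G$ generate a free group of rank
two. An infinite sequence of independent samples from $\kappa$ can be converted
into a uniform random point of $\T=\R/\Z$. If $u$ is a function that does this,
put
\begin{equation}\label{eq:map}
\Phi(x)(g)=u\big(x(g),x(ga),x(ga^2),\ldots\big)
          +u\big(x(gb),x(gba),x(gba^2),\ldots\big).
\end{equation}
We show that the variables $\Phi(x)(g)$, $g\in G$, are independent and uniform
on $\T$. Any Bernoulli shift can then be obtained from them one coordinate at a
time.

Here is some background. Kolmogorov's entropy cannot increase under a factor map
of $\Z$-systems. Conversely, Sinai \cite{Si62} showed that a Bernoulli shift
over $\Z$ factors onto every Bernoulli shift of no greater entropy, and Ornstein
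\cite{Or70} showed that Bernoulli shifts of equal entropy are isomorphic. Stepin
\cite{St75} carried Ornstein's theorem to all countable groups containing $\Z$.
Ornstein and Weiss \cite{OW87} developed the theory for amenable groups. They
also found that monotonicity fails for the free group $\langle a,b\rangle$: the
map
\[
x\longmapsto\big(x(g)+x(ga),\ x(g)+x(gb)\big)_{g}
\]
turns one fair bit per site into two. Tim\'ar iterated this map to obtain
infinitely many fair bits per site (see \cite{Ba05}).

The proof of theorem \ref{thm:main} in \cite{Bo11} uses the Ornstein--Stepin
theorem to replace a base of small entropy by a three-point base. It then raises
the entropy to $\log 2$ by repeated use of a map due to Weiss, and finishes with
Sinai's theorem, Tim\'ar's iteration and co-induction. The sketch in the survey
\cite{Bo20} takes the same route. Later Bowen \cite{Bo19} extended the theorem
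to all nonamenable groups, by strengthening the Gaboriau--Lyons theorem
\cite{GL09} and combining it with the methods of \cite{Bo11} and an isomorphism
theorem of Seward. We do not reprove that extension.

Formula (\ref{eq:map}) replaces all the steps of \cite{Bo11}. None of the
results above is used. Apart from basic probability and reduced words, we need
only the fact that every standard Borel space is Borel isomorphic to a Borel
subset of $[0,1]$ \cite[Theorem 15.6]{Ke95}.

{\bf Acknowledgements}.
The idea of adding Haar-distributed labels across the edges of a tree is due to
Ornstein and Weiss. The closest later work that we know of is by Meesschaert,
Raum and Vaes \cite{MRV13}. They generalize the Ornstein--Weiss example to
compact groups, and in their \S4 they consider Haar labels indexed by the cosets
of a free factor. Like them, we measure a word by counting its letters from one
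free factor. Reading $x$ along the ray $g,ga,ga^2,\ldots$ already occurs in
Weiss's map in \cite{Bo11}. What we add is the observation that the labels
within a coset of $\langle a\rangle$ may be \emph{arbitrarily dependent},
provided that sums are taken only across $b$-edges. This allows every site to
use an entire ray of input, however much the rays overlap.

\section{Uniform variables from biased coins}\label{sec:uniform}

This section records two classical facts about distribution functions. Let $m$
be Lebesgue measure on $\T$, which we identify with $[0,1)$ when convenient,
and let $\N=\{0,1,2,\ldots\}$.

\begin{lem}\label{lem:uniform}
Let $(K,\kappa)$ and $(L,\lambda)$ be standard Borel probability spaces, the
first of them nontrivial. There are Borel maps $u:K^\N\to\T$ and
$\theta:\T\to L$ with $u_*\kappa^\N=m$ and $\theta_*m=\lambda$.
\end{lem}

\begin{proof}
Regard $K$ and $L$ as Borel subsets of $[0,1]$. Choose a Borel set $B\subset K$
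with $0<\kappa(B)<1$ and put $z(w)=\sum_{n\ge 0}3^{-n}1_B(w_n)$ for
$w\in K^\N$. The number $z(w)$ determines the sequence $(1_B(w_n))_n$, and each
such sequence has probability zero. So the distribution function
$D(r)=\kappa^\N\{z\le r\}$ is continuous. For $0<t<1$, let $r$ be the largest
solution of $D(r)=t$. The event $\{D\circ z\le t\}$ equals $\{z\le r\}$ and so
has probability $t$. Hence we may take $u=D\circ z \bmod 1$.

For $0<t<1$ let $\theta(t)$ be the least $r\in[0,1]$ with
$\lambda([0,r])\ge t$. Then $\theta(t)\le r$ exactly when
$t\le\lambda([0,r])$, so $\theta_*m=\lambda$. On the null set where $\theta$ is
undefined or falls outside $L$, give it some fixed value in $L$.
\end{proof}

\section{The factor map}\label{sec:map}

This section contains the proof of theorem \ref{thm:main}. Fix $a,b\in G$ that
freely generate a subgroup $\F$, and let $A=\langle a\rangle$. Think of each
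$s\in G$ as an edge joining the coset $sA$ to the coset $sbA$. The resulting
graph is a forest (for $G=\F$ it is a Bass--Serre tree), so every nonempty
finite set of edges has a leaf. We check the latter statement directly.

\begin{lem}\label{lem:leaf}
Let $S\subset G$ be finite and nonempty. In the list of $2|S|$ cosets
$sA,\ sbA$ $(s\in S)$, some coset appears exactly once.
\end{lem}

\begin{proof}
Both $sA$ and $sbA$ lie in $s\F$. So we may keep only the part of $S$ in one
left coset of $\F$ and, after translating, assume $S\subset\F$. Let $\ell(w)$ be
the number of letters $b^{\pm1}$ in the reduced word for $w\in\F$. This function
is constant on left cosets of $A$. Choose a coset $C$ in the list on which
$\ell$ is largest, and let $s\in S$.
\begin{itemize}
\item If $sA=C$, then $\ell(sb)\le\ell(s)$, so $s$ ends in $b^{-1}$.
\item If $sbA=C$, then $\ell(s)\le\ell(sb)$, so $sb$ ends in $b$.
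\end{itemize}
But $C$ contains only one reduced word $c$ that does not end in $a^{\pm1}$. The
first case forces $s=c$ and the second forces $sb=c$. Since $c$ cannot end in
both $b^{-1}$ and $b$, the coset $C$ appears only once.
\end{proof}

\begin{prop}\label{prop:map}
Let $(K,\kappa)$ be nontrivial and let $u$ be as in lemma \ref{lem:uniform}.
Then (\ref{eq:map}) defines a factor map $\Phi$ from $(G,K^G,\kappa^G)$ to
$(G,\T^G,m^G)$.
\end{prop}

\begin{proof}
Write $U_g(x)=u\big((x(ga^n))_{n\in\N}\big)$ and $Y_g=U_g+U_{gb}$, so that
$\Phi(x)(g)=Y_g(x)$. The map $\Phi$ is Borel, and it commutes with the action
because $U_g(fx)=U_{f^{-1}g}(x)$ for all $f,g\in G$.

Now let $x$ have law $\kappa^G$. Each $U_g$ depends only on the restriction of
$x$ to $gA$. It is uniform on $\T$, since the elements $ga^n$ are distinct. We
must show that $(Y_s)_{s\in S}$ has law $m^S$ for every finite $S\subset G$. We
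use induction on $|S|$, the empty set being trivial.

Given a nonempty $S$, let $C$ be a coset provided by lemma \ref{lem:leaf} and
let $g\in S$ be the element that contributes it. Then $Y_g=U_h+U_{h'}$, where
$\{h,h'\}=\{g,gb\}$ and $hA=C$. Condition on the restriction of $x$ to
$G\setminus C$. As $C$ appears only once in the list, this fixes $U_{h'}$ and
every $Y_s$ with $s\in S\setminus\{g\}$. It leaves $U_h$ uniform, because $U_h$
depends only on the coordinates in $C$. A translate of a uniform point of $\T$
is uniform. So $Y_g$ is uniform and independent of
$(Y_s)_{s\in S\setminus\{g\}}$, which completes the induction.
\end{proof}

The theorem follows at once.

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $(K,\kappa)$ and $(L,\lambda)$ be nontrivial, and take $u$ and $\theta$ from
lemma \ref{lem:uniform}. By proposition \ref{prop:map},
\[
\Psi(x)(g)=\theta\big(\Phi(x)(g)\big)
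\]
defines a factor map from $(G,K^G,\kappa^G)$ to $(G,L^G,\lambda^G)$. Exchanging
the roles of $K$ and $L$ gives a factor map in the other direction.
\end{proof}

\begin{remark}
The formula also gives quantitative information. Let
$q=\max\{\kappa(B),1-\kappa(B)\}<1$, with $B$ as in the proof of lemma
\ref{lem:uniform}. The $2^n$ possible values of $(1_B(w_i))_{i<n}$ confine
$z(w)$ to $2^n$ disjoint intervals, each of probability at most $q^n$. So the
$2n$ coordinates $x(ga^i),x(gba^i)$, $0\le i<n$, confine $\Phi(x)(g)$ to an arc
of length at most $2q^n$. In particular, $\Phi$ is continuous when $K$ is
finite. When $L$ is finite, we may choose $\theta$ by cutting $\T$ into at most
$|L|$ arcs. These $2n$ coordinates then determine $\Psi(x)(g)$ unless
$\Phi(x)(g)$ is within $2q^n$ of a cut point, an event of probability at most
$4|L|q^n$. Thus $\Psi$ is finitary, with exponential tails.
\end{remark}

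\end{document}
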